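\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NQP}{\mathrm{NQP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ppoly}{\mathrm{P/poly}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\SIZE}{\mathrm{SIZE}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bits}{\{0,1\}}

\title{Derandomizing the Isolation Lemma Implies\\ Boolean Circuit Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arvind and Mukhopadhyay proved that a subexponential-time derandomization of the isolation lemma, for set systems given by boolean circuits, implies one of two lower bounds: $\NEXP\not\subset\ppoly$, or an arithmetic circuit lower bound for the Permanent. The arithmetic bound is now known unconditionally. We remove it from their theorem.
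\begin{enumerate}
\item Their hypothesis implies $\NEXP\not\subset\ppoly$. In fact a much weaker hypothesis, which allows nondeterminism, advice, and running time and weights as large as $2^{n/6}$, and which concerns only dense set systems, is \emph{equivalent} to $\NEXP\not\subset\ppoly$.
\item Faster derandomization gives stronger bounds. A polynomial-time derandomization implies that $\NP$ does not have circuits of any fixed polynomial size, and that $\E^{\NP}$ requires circuits of exponential size.
\end{enumerate}
The proofs use list decoding to turn an isolation algorithm into an unsatisfiability test that beats exhaustive search.
\end{abstract}

\section{Introduction}

We identify subsets of $[n]=\{1,\ldots,n\}$ with strings in $\bits^n$. A weight function $w:[n]\to\mathbb{Z}$ gives the string $x$ the weight $w(x)=\sum_i w(i)x_i$. It \emph{isolates} a set system $\cF\subseteq\bits^n$ if exactly one member of $\cF$ has minimum weight.

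\begin{lemma}[Isolation Lemma \cite{MVV87}]
Every nonempty $\cF\subseteq\bits^n$ is isolated by at least half of the functions $w:[n]\to[2n]$.
\end{lemma}

No short list of small weight functions serves all set systems \cite{CRS95,AGT20}. Arvind and Mukhopadhyay \cite{AM08} therefore considered the systems $\cF_C=\{x\mid C(x)=1\}$ defined by boolean circuits $C$, and introduced two hypotheses.

\medskip
\noindent\textbf{Hypothesis 1.}~~Given an $n$-input circuit $C$ of size $m$, a deterministic algorithm $\A_1$ lists weight functions $[n]\to[2n]$, one of which isolates $\cF_C$ if $\cF_C\neq\emptyset$. Its running time is $O(2^{m^\epsilon})$ for every $\epsilon>0$.

\medskip
\noindent\textbf{Hypothesis 2.}~~Given only $m$ and $n$, a deterministic algorithm $\A_2$ produces in time $\poly(m)$ one such list that works for all $n$-input circuits of size at most $m$.

\medskip
Both hypotheses are plausible, since they hold if $\E$ requires exponential-size circuits with SAT gates \cite{KvM02}. It matters here that the output is a list. Producing a single uniquely satisfiable restriction of $C$ with good probability would imply $\NP\subseteq\ppoly$ \cite{DKMW13,BD26}.

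The main theorem of \cite{AM08} derives from Hypothesis 1 that either $\NEXP\not\subset\ppoly$ or the Permanent requires superpolynomial noncommutative circuits. A commutative version is stated there under their Hypothesis 3, which extends Hypothesis 1 from $0$-$1$ vectors to integer vectors. Both arguments go through identity testing and inherit the disjunction from Kabanets and Impagliazzo \cite{KI04}.

These disjunctions no longer need a hypothesis. Raz \cite{Raz26} proves an exponential lower bound for the noncommutative Permanent, and reports independent earlier exponential bounds by Liu and by Sra. Recent preprints give superpolynomial bounds for the commutative Permanent \cite{Cla26,OAI26}. See also the unconditional boolean-or-arithmetic dichotomy of Chukhin et al.\ \cite{CGGM26}. The boolean alternative $\NEXP\not\subset\ppoly$ remains open, and to our knowledge it was not known to follow from Hypothesis 1, even with a polynomial-time $\A_1$.

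We derive it from much less. The \emph{density} of a subset of a finite set is the fraction of points it contains. Call a nondeterministic algorithm a \emph{weak isolator} for an $n$-input circuit $C$ if, on input $C$,
\begin{itemize}
\item it runs in time $2^{n/6}$ and has at least one accepting path;
\item each accepting path lists integer weight functions whose values have absolute value at most $2^{n/6}$;
\item if $\cF_C$ has density at least $1/2$, each such list contains a function that isolates $\cF_C$.
\end{itemize}

\noindent\textbf{Hypothesis 0.}~~For every constant $c$ there is a nondeterministic algorithm $\A$ with the following property. For infinitely many $r$ there is an advice string $a\in\bits^r$ such that $\A(a,\cdot)$ is a weak isolator for all circuits with at least $r$ inputs and size at most $r^c$.

\medskip
Hypothesis 1 implies Hypothesis 0, because on these circuits $\A_1$ takes time $O(2^{\sqrt n})$. (We clock $\A_1$ and discard malformed output, so its behaviour on unsatisfiable circuits is irrelevant.) Our results are as follows.

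\begin{enumerate}
\item Hypothesis 0 holds if and only if $\NEXP\not\subset\ppoly$. In particular, Hypothesis 1 implies $\NEXP\not\subset\ppoly$ (Theorem~\ref{main}).
\item If $\A_1$ runs in quasipolynomial time, then nondeterministic quasipolynomial time $\NQP$ is not in $\ppoly$. If it runs in polynomial time, then $\NP\not\subset\SIZE(n^k)$ for every $k$, and $\E^{\NP}\not\subset\SIZE(2^{\delta n})$ for some $\delta>0$ (Theorem~\ref{fast}).
\item As a simple by-product, Hypothesis 2 implies that $\E$ requires boolean circuits of size $2^{\Omega(n)}$, and hence that $\mathrm{P}=\mathrm{BPP}$ (Theorem~\ref{blackbox}).
\end{enumerate}

\subsection*{The method}

Following Williams \cite{Wil13}, we aim to certify, slightly faster than by exhaustive search, that a circuit $T$ does not accept most of its inputs. We evaluate $T$ on a sparse set of inputs that encodes a message $e$. Suppose $T$ accepts most inputs but none of these. Then a circuit built from $T$ alone can recover $e$ from the places where $T$ rejects, and use $e$ as the description of a set system. We run the isolation algorithm on this circuit \emph{first}. We then choose $e$ to describe a set system that none of the resulting weights isolates, which is a contradiction.

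This looks circular, since the length of $e$ determines the circuit, and the circuit determines what $e$ must describe. But if $\NEXP\subset\ppoly$, the length of $e$ is bounded by a fixed polynomial in the size of $T$, whatever polynomial bounds the size of the decoding circuit.

\section{Complexity theory background}

Circuits have fan-in two, and their size counts inputs as well as gates. For large $s$, a circuit of size $s$ has a description of at most $s^2$ bits and can be evaluated in time $O(s^3)$. Descriptions may be padded to any greater length. An invalid description denotes the constant $0$. Estimates are asserted for sufficiently large values of the length parameters.

A nondeterministic machine is a deterministic multitape machine with an extra read-only witness tape. An \emph{instance} is a triple $u=\langle M,y,\lambda\rangle$, with $\lambda$ in unary, encoded in $|y|+O(|M|+\lambda)$ bits. Likewise, a pair $(a,y)$ is encoded in $|y|+O(|a|)$ bits. Let $\cU$ be the set of instances for which $M$ accepts $y$ within $2^\lambda$ steps on some witness in $\bits^{2^\lambda}$. It is decidable in nondeterministic time $2^\lambda\poly(|u|)$.

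We use the easy witness lemma, short PCPs, and a hardness-randomness tradeoff.

\begin{theorem}[\cite{IKW02}, see also \cite{Wil13}]\label{easy}
If $\NEXP\subset\ppoly$, there is an integer $\kappa$ such that every $u=\langle M,y,\lambda\rangle\in\cU$ has a witness that is the truth table of a $\lambda$-input circuit of size at most $|u|^\kappa$.
\end{theorem}

\begin{theorem}[\cite{BGHSV05,BV14}]\label{pcp}
For every $d$ there is a polynomial-time probabilistic verifier for instances $u=\langle M,y,\lambda\rangle$ with $|u|\le\lambda^d$. It uses $\ell$ random bits, where $\lambda\le\ell\le\lambda+O(\log\lambda)$, and has oracle access to a proof of length $2^\ell$. If $u\in\cU$, some proof is always accepted. Otherwise every proof is rejected with probability at least $9/10$.
\end{theorem}

This is the PCP theorem for nondeterministic time $2^\lambda\poly(\lambda)$, applied to instances padded to length $\lambda^d$.

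\begin{theorem}[\cite{Uma03}]\label{umans}
There is an integer $g$ with the following property. From $s$ and a truth table of length $N$ with circuit complexity at least $s^g$, one can compute in time $N^g$ a list of $s$-bit strings such that every circuit of size at most $s$ accepting at least half of its inputs accepts a prefix of a listed string.
\end{theorem}

A nondeterministic algorithm solves \emph{gap unsatisfiability} if it has an accepting path on every unsatisfiable circuit, and none on any circuit that accepts at least $9/10$ of its inputs.

\begin{theorem}[\cite{MW18}]\label{mw}
Let $0<\epsilon<1$, and consider gap unsatisfiability for $\ell$-input circuits.
\begin{itemize}
\item[(a)] If it is solvable for size $2^{\epsilon\ell}$ in nondeterministic time $O(2^{(1-\epsilon)\ell})$, then $\NP\not\subset\SIZE(n^k)$ for every $k$.
\item[(b)] If it is solvable for size $2^{\ell^\epsilon}$ in nondeterministic time $O(2^{\ell-\ell^\epsilon})$, then $\NQP\not\subset\ppoly$.
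\end{itemize}
\end{theorem}

The constant $9/10$ is immaterial here. Taking the OR of a circuit over the neighbours of its input in a suitable constant-degree expander raises any constant density to $9/10$.

\section{An unsatisfiability test based on the isolation lemma}\label{test}

We need two elementary lemmas. The first is a constructive form of the known fact that a short list cannot isolate every set system \cite{CRS95,AGT20}.

\begin{lemma}\label{peel}
For any $V_1,\ldots,V_N\subseteq\bits^\sigma$ there is a set $G\subseteq\bits^\sigma$ of size at least $2^\sigma-N$ that meets no $V_i$ in exactly one point. Consequently, given $t$ integer weight functions on $[\sigma]$ with values in $[-R,R]$, one can find in time $\poly(2^\sigma,t,R)$ a set of size at least $2^\sigma-t(2\sigma R+1)$ that none of them isolates.
\end{lemma}

\begin{proof}
Start with $G=\bits^\sigma$. While some $G\cap V_i$ is a single point, delete that point. This intersection then stays empty, so there are at most $N$ deletions. For the second claim, use the sets $\{x\mid w(x)=j\}$, where $w$ is one of the functions and $|j|\le\sigma R$.
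\end{proof}

Next we encode messages as sparse sets. Let $b\ge1$, let $K$ be a power of two, and let $Q=2^q$ be the least power of two with $Q\ge16bK$. Put $\Omega=\F_Q^3$, identified with $\bits^{3q}$, and let $Z$ consist of the first $Q/K$ elements of $\F_Q$. For a binary string $e$ of length $j\le b$ define
\[
p_e(Y)=Y^j+\sum_{i=1}^j e_iY^{i-1},\qquad
B_e=\{(\alpha,\beta,\gamma)\in\Omega\mid \beta\,p_e(\alpha)+\gamma\in Z\}.
\]
Each $B_e$ has density $1/K$. Distinct strings give distinct polynomials, and these agree in at most $b$ points. For $e\in\bits^b$ let $H_e$ be the union of the sets $B_{e'}$ over the nonempty prefixes $e'$ of $e$. Its density is at most $b/K$. For $X\subseteq\Omega$ let
\[
\List(X)=\{e\in\bits^b\mid H_e\cap X=\emptyset\}.
\]
The next lemma combines the usual proof of the Johnson bound with prefix-by-prefix decoding in the style of Goldreich and Levin \cite{GL89}.

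\begin{lemma}\label{decode}
If $X$ has density at least $1/2$, then $|\List(X)|\le2K$, and $\List(X)$ can be computed from $X$ in time $\poly(Q)$.
\end{lemma}

\begin{proof}
Let $e\ne e'$. If $p_e(\alpha)\ne p_{e'}(\alpha)$, then for random $\beta,\gamma$ the values $\beta p_e(\alpha)+\gamma$ and $\beta p_{e'}(\alpha)+\gamma$ are uniform and independent. So $B_e\cap B_{e'}$ has density at most $1/K^2+b/(QK)\le 3/(2K^2)$.

Suppose $J$ strings $e$ of length at most $b$ satisfy $B_e\cap X=\emptyset$. Let $f(\omega)$ count those with $\omega\in B_e$. As $f$ vanishes on at least half of $\Omega$, the Cauchy--Schwarz inequality gives
\[
\frac{J^2}{K^2}=(\mathbb{E}f)^2\le\frac12\,\mathbb{E}f^2\le\frac12\left(\frac JK+\frac{3J^2}{2K^2}\right).
\]
Hence $J\le2K$. To compute the list, start from the empty string and perform $b$ rounds. In each round, extend every surviving string by both possible bits and keep the extensions $e$ with $B_e\cap X=\emptyset$. At most $2K$ strings survive each round, and the final survivors form $\List(X)$.
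\end{proof}

We can now describe the test. Its input is a circuit $T$ with $\ell$ inputs and size at most $s$. Its parameters are $b$ and $K$, and we require $Q\le2^{\ell/20}$. Set
\[
\sigma=\lceil2\ell/3\rceil,\qquad n=\ell-3q+\sigma,\qquad\mbox{so that }\ \ell\le n\le5\ell/3.
\]
For $e\in\bits^b$, let $G_e\subseteq\bits^\sigma$ be the set accepted by the $\sigma$-input circuit with description $e$.

Write the inputs of $T$ as pairs $(\rho,\omega)$ with $\rho\in\bits^{\ell-3q}$ and $\omega\in\Omega$. Let $X_\rho=\{\omega\mid T(\rho,\omega)=1\}$, and call $\rho$ \emph{heavy} if $X_\rho$ has density at least $1/2$. As in \cite{STV01}, we select a polynomial from a short list by its value at one point. For $\alpha,v\in\F_Q$, let $C_{\alpha,v}$ be an $n$-input circuit that accepts $(\rho,x)$, where $x\in\bits^\sigma$, if and only if
\begin{quote}
$\rho$ is heavy, exactly one $e\in\List(X_\rho)$ satisfies $p_e(\alpha)=v$, and $x\in G_e$ for this $e$.
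\end{quote}
The circuit finds $X_\rho$ using $Q^3$ copies of $T$ and then applies Lemma~\ref{decode}. It can be constructed in time $\poly(s,Q)$.

Given an algorithm $\A$, the test has three steps.
\begin{enumerate}
\item Run $\A$ on each of the $Q^2$ circuits $C_{\alpha,v}$, rejecting if any run rejects. Restrict all the listed weight functions to their last $\sigma$ coordinates, and call the resulting collection $\cW$.
\item Call a set $G\subseteq\bits^\sigma$ \emph{good} for $\cW$ if it has density at least $3/4$ and no member of $\cW$ isolates it. Guess $e\in\bits^b$, and reject unless $G_e$ is good for $\cW$.
\item Accept if and only if $T(\rho,\omega)=0$ for all $\rho$ and all $\omega\in H_e$.
\end{enumerate}

\begin{theorem}\label{testthm}
Suppose $\A$ is a weak isolator for all the circuits $C_{\alpha,v}$.
\begin{itemize}
\item[(1)] The test runs in time $2^{17\ell/18}\poly(s,Q)+O(2^\ell s^3b/K)$.
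\item[(2)] If $T$ accepts at least $9/10$ of its inputs, every path rejects.
\item[(3)] Every $\cW$ produced by Step 1 has a good set, which can be computed from $\cW$ in time $2^{O(\ell)}$.
\item[(4)] If $T$ is unsatisfiable, and some $\cW$ produced by Step 1 has a good set with a circuit description of at most $b$ bits, then some path accepts.
\end{itemize}
\end{theorem}

\begin{proof}
Since $n/6\le5\ell/18$, the collection $\cW$ has at most $Q^22^{5\ell/18}$ members, and their values are at most $2^{5\ell/18}$ in absolute value.

(1) Step 1 takes time $2^{5\ell/18}\poly(s,Q)$. Step 2 tabulates $G_e$ and scans the table once for each member of $\cW$, in time $2^{2\ell/3+5\ell/18}\poly(s,Q)$. Step 3 lists $H_e$ once and evaluates $T$ on at most $2^\ell b/K$ inputs.

(2) Suppose a path accepts, having guessed $e$. At least $4/5$ of the strings $\rho$ are heavy, since otherwise $T$ would accept fewer than $9/10$ of its inputs. By Step 3, $e\in\List(X_\rho)$ for \emph{every} heavy $\rho$.

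For a heavy $\rho$, say that $\alpha$ \emph{separates} at $\rho$ if $p_{e'}(\alpha)\ne p_e(\alpha)$ for all other $e'\in\List(X_\rho)$. By Lemma~\ref{decode}, at most $2Kb\le Q/8$ elements $\alpha$ fail to separate at $\rho$. So we can fix an $\alpha$ that separates at $7/8$ or more of the heavy strings. Let $P$ be the set of heavy strings at which it separates, and let $v=p_e(\alpha)$.

For $\rho\in P$ the circuit $C_{\alpha,v}$ selects $e$. For any other heavy $\rho$ it finds at least two candidates and rejects. Therefore
\[
\cF_{C_{\alpha,v}}=P\times G_e .
\]
This set has density at least $\frac45\cdot\frac78\cdot\frac34>\frac12$, so a function $w$ listed in Step 1 isolates it. The minimum-weight members of a product are exactly the pairs of minimum-weight members of its factors. Hence the restriction of $w$ to the last $\sigma$ coordinates isolates $G_e$. This restriction is in $\cW$, so Step 2 would have rejected.

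(3) Apply Lemma~\ref{peel}. The number of deleted points is at most
\[
Q^2\,2^{5\ell/18}\,(2\sigma2^{5\ell/18}+1)\le3\ell\cdot2^{59\ell/90}\le2^\sigma/4 .
\]

(4) Follow the path producing $\cW$ and guess the given description. Step 3 accepts because $T$ is unsatisfiable.
\end{proof}

\section{Unsatisfiability testing and circuit lower bounds}

Williams showed that a superpolynomial saving over exhaustive search for gap unsatisfiability implies $\NEXP\not\subset\ppoly$ (see \cite{Wil13,BV14}). Hypothesis 0 uses advice and applies only to some input lengths, so we cannot appeal to the nondeterministic time hierarchy as he does. We iterate his speed-up instead.

\begin{theorem}\label{speedup}
Suppose that for all positive integers $k,d$ there is a nondeterministic algorithm with the following property. For infinitely many $r$, given a suitable $a\in\bits^r$, it solves gap unsatisfiability in time $2^\ell/\ell^{k+1}$ for all circuits with $\ell$ inputs and size at most $\ell^k$, whenever $r\le\ell\le r^d$. Then $\NEXP\not\subset\ppoly$.
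\end{theorem}

\begin{proof}
Assume $\NEXP\subset\ppoly$. Then $\cU$ has circuits of size $O(N^{c})$ on inputs of length $N$, for some integer $c$. By exhaustive diagonalization there are an integer $h\ge2$ and a language $L$, decided by a deterministic machine $M_L$ in time $2^{r^h}$, that has no circuits of size $r^{c+1}$ at any large length $r$. Put $d=2h+1$.

Consider an instance $u=\langle M,y,\lambda\rangle$ with $|u|\le\lambda^d$, and the verifier of Theorem~\ref{pcp}. A machine can read a proof from the beginning of its witness tape and try all random strings in time $2^{3\ell}$. Applying Theorem~\ref{easy} to this machine, we see that if $u\in\cU$, some proof that is always accepted has a circuit of size $\poly(\lambda)$.

Guess a circuit of this size. Let $T$ accept the random strings on which the verifier rejects its truth table. For a constant $k$ depending only on $d$, the size of $T$ is at most $\ell^k$, and $2^\ell\le2^\lambda\ell^k$. If $u\in\cU$, some guess makes $T$ unsatisfiable. If $u\notin\cU$, then $T$ accepts at least $9/10$ of its inputs for every guess.

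Take the algorithm assumed for $k$ and $d$. Let $M'$ be the machine that, on input $(a,u)$, guesses $T$ in this way and runs that algorithm with advice $a$. Fix a large $r$ that has suitable advice $a$. If $r\le\lambda\le r^h$ and $|u|\le r^d$, then $|u|\le\lambda^d$ and $r\le\ell\le r^d$. So $M'$ decides whether $u\in\cU$, in time $\poly(\lambda)+2^\lambda/\ell\le2^{\lambda-1}$. That is,
\[
u\in\cU\iff\langle M',(a,u),\lambda-1\rangle\in\cU .
\]
The new instance is longer than $u$ by $O(r^h)$ bits.

For $x\in\bits^r$, start from $\langle M_L,x,r^h\rangle$ and apply this transformation $r^h-r$ times. All the instances have length $O(r^{2h})\le r^d$, so each step is valid. The last instance has $\lambda=r$ and is computable from $(a,x)$ in polynomial time. Thus a fixed nondeterministic machine $M^*$, given $(a,x)$, decides whether $x\in L$ in time $2^r\poly(r)\le2^{2r}$.

It follows that $x\in L$ if and only if $\langle M^*,(a,x),2r\rangle\in\cU$. This instance has length $O(r)$. Hardwiring everything except $x$ gives a circuit of size $O(r^c)$ for $L$ at infinitely many lengths $r$, a contradiction.
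\end{proof}

\section{The Results}

It remains to show that the good sets of Theorem~\ref{testthm} have short descriptions when the desired lower bound fails. The order of the choices is important: we fix $b$ before choosing the isolation algorithm.

\begin{theorem}\label{main}
Hypothesis 0 holds if and only if $\NEXP\not\subset\ppoly$. In particular, Hypothesis 1, and therefore also Hypothesis 3 of \cite{AM08}, implies $\NEXP\not\subset\ppoly$.
\end{theorem}

\begin{proof}
Suppose Hypothesis 0 holds and $\NEXP\subset\ppoly$. We verify the assumption of Theorem~\ref{speedup}, which gives a contradiction. Fix $k$ and $d$, and take $\kappa$ from Theorem~\ref{easy}. Set
\[
s=\ell^k,\qquad b=\ell^{2\kappa(2k+1)},\qquad K=\mbox{the least power of two that is at least }b\,\ell^{4k+2}.
\]
Then $Q=\poly(\ell)$, and the circuits $C_{\alpha,v}$ have size at most $\ell^{c_0}$ for a constant $c_0$ depending only on $k$ and $\kappa$.

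Now take the algorithm $\A$ that Hypothesis 0 provides for $c=c_0d$, together with a large $r$ and its advice $a$. Let $r\le\ell\le r^d$. The circuits $C_{\alpha,v}$ have $n\ge\ell\ge r$ inputs and size at most $r^c$, so $\A(a,\cdot)$ is a weak isolator for them. By Theorem~\ref{testthm}, the test rejects every $T$ that accepts at least $9/10$ of its inputs, and runs in time
\[
2^{17\ell/18}\poly(\ell)+O(2^\ell/\ell^{k+2})\le2^\ell/\ell^{k+1}.
\]

To see that it accepts every unsatisfiable $T$, consider the following machine $M$ on input $(a,T)$. It reads the first $2^\sigma$ bits of its witness as the truth table of a set $G$. It uses the remaining bits to carry out Step 1, and accepts if $G$ is good for the resulting $\cW$. This takes at most $2^\ell$ steps. Step 1 has a path that does not reject, so by Theorem~\ref{testthm}(3) the instance $u=\langle M,(a,T),\ell\rangle$ is in $\cU$.

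The machine $M$ depends on $\A$, but its size is constant. Hence $|u|\le s^2+O(\ell)\le\ell^{2k+1}$ for large $r$. By Theorem~\ref{easy}, some witness for $u$ has a circuit of size at most $\ell^{\kappa(2k+1)}$. Setting its first $\ell-\sigma$ inputs to zero gives a circuit for a good set, with a description of at most $b$ bits. By Theorem~\ref{testthm}(4), the test has an accepting path.

The converse is a standard use of hardness, as in \cite{IKW02}. If $\NEXP\not\subset\ppoly$, then by padding some $L\in\NTIME(2^j)$ is not in $\ppoly$. Fix $c$, take $g$ from Theorem~\ref{umans}, and put $r=6(g+3)j$. For infinitely many $j$, the language $L$ needs circuits of size at least $r^{cg}$ at length $j$. Let the advice be the number of strings of length $j$ in $L$, written in $r$ bits.

The algorithm guesses that many distinct strings with their accepting computations. On every successful path it thus obtains the truth table of $L$ at length $j$. It applies Theorem~\ref{umans} with $s=r^c$. For the $n$-bit prefix $z$ of each listed string, it outputs the function $w_z(i)=1-2z_i$. The time is at most $2^{(g+3)j}\le2^{n/6}$. The string $z$ is the unique minimum of $w_z$ on all of $\bits^n$. If $\cF_C$ has density at least $1/2$, it contains one of these strings $z$, and then $w_z$ isolates it.
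\end{proof}

\subsection*{Faster derandomization}

A faster isolation algorithm lets us take $b$ and $K$ larger.

\begin{theorem}\label{fast}
Let $\A_1$ be as in Hypothesis 1.
\begin{itemize}
\item[(a)] If $\A_1$ runs in polynomial time, then $\NP\not\subset\SIZE(n^k)$ for every $k$.
\item[(b)] If $\A_1$ runs in quasipolynomial time, then $\NQP\not\subset\ppoly$.
\item[(c)] If $\A_1$ runs in polynomial time, then for some $\delta>0$, some language in $\E^{\NP}$ needs circuits of size $2^{\delta n}$ for infinitely many $n$.
\end{itemize}
\end{theorem}

\begin{proof}
In each part $s$ and $b$ are powers of two and $K=bs^4$, so the test runs in time $2^{17\ell/18}\poly(s,b)+O(2^\ell/s)$. As $\A_1$ is deterministic, Theorem~\ref{testthm}(3) assigns to $T$ a specific good set $G_T$, computable in time $2^{O(\ell)}$. Let $D=\{(T,x)\mid x\in G_T\}$, where the pairs are padded to length $s^3$.

(a) Suppose every language in $\NP$ has circuits of size $O(N^k)$ on inputs of length $N$. Put $s=2^{\lceil\epsilon\ell\rceil}$ and $b=s^{6k+1}$. The number $Q$, the sizes of the circuits $C_{\alpha,v}$, and the running time of $\A_1$ on them are all $s^{O(1)}$, with exponents independent of $\epsilon$. So for a small enough rational $\epsilon>0$, Theorem~\ref{testthm} applies and the test takes time $O(2^{(1-\epsilon)\ell})$.

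For this $\epsilon$ we have $2^{O(\ell)}=\poly(s)$, so $D\in\mathrm{P}$. Hardwiring $T$ in a circuit for $D$ gives a circuit of size $O(s^{3k})$ for $G_T$, whose description fits in $b$ bits. The test therefore solves gap unsatisfiability, and Theorem~\ref{mw}(a) gives a contradiction.

(b) Let $\A_1$ run in time $2^{(\log m)^c}$ for an integer $c\ge1$, and suppose $\NQP\subset\ppoly$. Put $\epsilon=1/(3c)$, $s=2^{\lceil\ell^\epsilon\rceil}$ and $b=2^{\lceil\ell^{2\epsilon}\rceil}$. Each call to $\A_1$ takes time $2^{O(\ell^{2/3})}$. So Theorem~\ref{testthm} applies and the test takes time $O(2^{\ell-\ell^\epsilon})$. Now $D$ is decidable in quasipolynomial time. Hence $G_T$ has a description of length $s^{O(1)}\le b$, and Theorem~\ref{mw}(b) gives a contradiction.

(c) Suppose every language in $\E^{\NP}$ has circuits of size $2^{o(N)}$. By \cite{Zak83} there is a unary language $L$, accepted by a nondeterministic machine $M_L$ in $2^\lambda$ steps, that is not in $\NTIME(2^\lambda/\lambda)$. Apply Theorem~\ref{pcp} to $\langle M_L,1^\lambda,\lambda\rangle$. Put $b=s=2^{\lceil\epsilon\ell\rceil}$, with $\epsilon$ small enough for the estimates in (a). On input $1^\lambda$, guess a circuit of size at most $\sqrt s$ for the proof. Form the circuit $T$, of size at most $s$, that accepts the random strings on which the verifier rejects, and run the test. This takes time $O(2^{(1-\epsilon)\ell})$, and every path rejects if $1^\lambda\notin L$.

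Let $1^\lambda\in L$. Prefix search with an $\NP$ oracle finds the lexicographically first proof that is always accepted, in time $2^{O(\lambda)}$. The bits of these proofs, indexed by $1^\lambda$ and a position, form a language in $\E^{\NP}$ with inputs of length $O(\lambda)$. So this proof has a circuit of size at most $\sqrt s$. A second prefix search finds the first such circuit. From it we compute $T$ and $G_T$, again in time $2^{O(\lambda)}$. The truth tables of these sets $G_T$ form another language in $\E^{\NP}$. Hence $G_T$ has a circuit of size at most $\sqrt s$, and a description of at most $b$ bits. Some path therefore accepts, and $L\in\NTIME(2^\lambda/\lambda)$, a contradiction.
\end{proof}

\subsection*{Black-box derandomization}

Under Hypothesis 2 the weights do not depend on the circuit, so Lemma~\ref{peel} alone suffices. The argument is a boolean counterpart of the one used in \cite[Theorem 5.2]{AM08} to construct a hard noncommutative polynomial.

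\begin{theorem}\label{blackbox}
Hypothesis 2 implies that, for some $\delta>0$, a language in $\E$ has no circuits of size $2^{\delta n}$ at any large length $n$. Hence it implies $\mathrm{P}=\mathrm{BPP}$.
\end{theorem}

\begin{proof}
Let $\A_2$ run in time $m^c$, and take $\delta=1/(2c)$ and $m=\lfloor2^{\delta n}\rfloor$. The list has at most $2^{n/2}$ members. Lemma~\ref{peel} gives, in time $2^{O(n)}$, a set $G_n\subseteq\bits^n$ that none of them isolates, with $|G_n|\ge2^n-2^{n/2}(4n^2+1)>0$. So $G_n$ has no circuit of size $m$, and $\bigcup_nG_n$ is the required language. Such a language implies $\mathrm{P}=\mathrm{BPP}$ by \cite{IW97}.
\end{proof}

\section{Discussion}

The converse in Theorem~\ref{main} concerns Hypothesis 0 only. We do not know a circuit lower bound that is equivalent to Hypothesis 1, or whether Hypothesis 1 gives a deterministic subexponential simulation of BPP. Our proofs apply the isolation algorithm to general circuits, so they say nothing about particular set systems such as the perfect matchings of a graph.

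Arvind and Mukhopadhyay also asked whether derandomizing the Valiant--Vazirani lemma \cite{VV86} implies circuit lower bounds. There the algorithm lists subspaces of $\F_2^n$, one of which must meet $\cF_C$ in exactly one point. For the analogue of Hypothesis 2 the answer is yes: the first part of Lemma~\ref{peel} applies to subspaces, and the proof of Theorem~\ref{blackbox} goes through. We leave the analogue of Hypothesis 1 open. A linear equation can involve both $\rho$ and $x$, so a subspace that isolates $P\times G$ need not yield one that isolates $G$ and can be found without knowing $P$.

\end{document}
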